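\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoI}{Theorem}
\newtheorem{propI}{Proposition}
\newtheorem{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{remI}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\sdt}{\langle s,\partial_t\rangle}
\newcommand{\ddx}{\partial_x}
\newcommand{\ddt}{\partial_t}
\newcommand{\sm}{\smallsetminus}

\title[The generic local $b$-function]{The generic local Bernstein--Sato
polynomial without standard bases}
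\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an analytic family of functions near $0\in\C^n$ and an irreducible
subvariety of the parameter space. Bahloul proved that the formal Bernstein
polynomial at the generic point of the subvariety has rational roots, is the
minimal solution of a relative functional equation, and equals the local
Bernstein polynomial of the general fibre. We give a short proof of this
theorem, with no division theorem and no elimination algorithm. A functional
equation on one general fibre is lifted to the family by a descending
induction. The obstructions to lifting depend on only finitely many ideals of
a commutative ring, and they vanish generically.
\end{abstract}

\subjclass[2020]{Primary 32S30; Secondary 14F10, 16S32}
\keywords{Bernstein--Sato polynomial, deformations of singularities,
generic flatness}

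\maketitle

\section*{Introduction and motivations}

The Bernstein polynomial of a function $g$ is the monic polynomial $b$ of
least degree for which there is an equation $b(s)g^s=P(s)g^{s+1}$, with $P(s)$
a differential operator depending polynomially on $s$. It exists for
polynomials by I.~N.~Bernstein \cite{bernstein}, and for convergent or formal
series by J.~E.~Bj\"ork \cite{bjork}. For a convergent series its roots are
rational, by a theorem of M.~Kashiwara \cite{kashiwara}.

This invariant can jump in a family, even when the topological type does not
change. For deformations of an isolated singularity, its behaviour was
examined by J.~Brian\c{c}on, F.~Geandier and Ph.~Maisonobe \cite{bgm}. For
families of polynomials, A.~Leykin \cite{leykin} deduced from the algorithms
of T.~Oaku \cite{oaku} that the global Bernstein polynomial is a constructible
function of the parameters.

The local problem for an arbitrary analytic family was solved by R.~Bahloul
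\cite{bahloul}. His proof rests on generic standard bases in noncommutative
algebras over power series rings. He extends Oaku's algorithm to formal series
and checks that each of its stages commutes with generic specialization: the
elimination of $\ddt$, that of the $\partial_{x_i}$, and that of the $x_i$.
In \cite[Theorem~1]{sequel} he outlines a variant, valid for several
functions, which tests one polynomial at a time. It still depends on generic
standard bases and on the division theorem behind them.

Here we prove the theorem of \cite{bahloul} directly. A functional equation
for the family restricts to the fibres, so the real question is why a general
fibre admits no equation of smaller degree. We write the equation for a
polynomial $c$ as the vanishing of one element $u_c$ in a module $T$ whose
formation commutes with base change. The module $T$ is not finitely generated
in general. However, it has a well-ordered system of generators whose
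successive annihilators form a \emph{finite} set of ideals. Generic flatness
for these ideals shows that if $u_c$ vanishes on a general fibre, then it
vanishes on the family. Rationality is obtained separately, by evaluating at
one sufficiently general parameter.

The ingredients have the following origins. The module in which we compute is
B.~Malgrange's \cite{malgrange}. Its use for passing from formal to analytic
equations is taken from the last section of \cite{bahloul}, where the idea is
attributed to Brian\c{c}on and Maisonobe. Our finiteness lemma adapts to
differential operators the filtration technique behind generic freeness, as in
Hochster and Roberts \cite[Lemma~8.1]{hr}. Filtrations with finitely many
distinct factors are studied in \cite{hs,ch}, and generic freeness for
algebraic $\D$-modules appears in \cite{lt,cs}. The proof of rationality uses
the classical device of a generic point in the sense of Weil.

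\medskip\noindent
\textbf{Note.} For a compact polydisc $K$, possibly reduced to a point,
$\OO_K$ is the ring of functions holomorphic near $K$. Like \cite{bahloul}, we
use the following two theorems.
\begin{itemize}
\item The ring $\OO_K$ is Noetherian (Frisch \cite{frisch}).
\item A nonzero germ in $\C\{x\}$ has a Bernstein polynomial, all of whose
roots are rational (Kashiwara \cite{kashiwara}).
\end{itemize}
The other results we quote are textbook facts. If $(R,\mathfrak m)$ is a
Noetherian local ring, then its completion is faithfully flat over $R$, and
$\bigcap_r(H+\mathfrak m^r)=H$ for every ideal $H$ (Krull); see
\cite[\S8]{matsumura}. The facts needed about analytic sets are listed in
Section~\ref{sec:point}.

\section{Statement of the main results}

Fix compact polydiscs $X\subset\C^n$ and $Y\subset\C^m$ with centre $0$ and
coordinates $x$ and $y$. Put $Z=X\times Y$, let $f\in\OO_Z$, and write
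$f_y=f(\cdot,y)$. Let $\D_{Z/Y}=\OO_Z\langle\ddx\rangle$ be the ring of
differential operators in the $x$ directions. Adjoining two elements $s$ and
$\ddt$, which commute with $\D_{Z/Y}$ and satisfy $\ddt s=(s-1)\ddt$, gives
the ring $\D_{Z/Y}\sdt$. It acts on $\OO_Z[1/f,s]f^s$, with
$\ddt\cdot a(s)f^s=-s\,a(s-1)f^{s-1}$.

For a prime ideal $\PP$ of $\OO_Y$, set $\FF(\PP)=\Frac(\OO_Y/\PP)$. Expanding
$f$ in powers of $x$ and reducing the coefficients modulo $\PP$ gives a series
$(f)_\PP\in\FF(\PP)[[x]]$. Its formal Bernstein polynomial $b_\PP$ is the
monic generator of the ideal of those $c\in\FF(\PP)[s]$ for which
\[
c(s)\,(f)_\PP^{\,s}\in
\FF(\PP)[[x]]\langle\ddx\rangle[s]\cdot(f)_\PP^{\,s+1}.
\]
We write $V(\cdot)$ for closed subsets of $\spec\OO_Y$, and we regard a point
of $Y$ as the maximal ideal of functions vanishing there.

\begin{theoI}[{\cite[Th\'eor\`eme~1]{bahloul}}]\label{t}
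Let $\QQ\in\spec\OO_Y$ and $b=b_\QQ$.
\begin{description}
\item[(i)] All the roots of $b$ are rational.
\item[(ii)] Among the monic polynomials $c\in\C[s]$ for which there is
$h\in\OO_Z$ with
\begin{equation}\label{eq:main}
\begin{cases}
h\,c(s)f^s\in\D_{Z/Y}[s]\cdot f^{s+1}+\QQ\cdot\D_{Z/Y}\sdt\cdot f^s,\\
h(0,y)\notin\QQ,
\end{cases}
\end{equation}
the one of least degree is $b$.
\item[(iii)] There is $h'\in\OO_Y\sm\QQ$ such that $b_\PP=b$ for every prime
$\PP\in V(\QQ)\sm V(h')$. In particular, for every point $y$ of $Y$ in this
set, the local Bernstein polynomial of $f_y$ at $x=0$ is $b$.
\end{description}
\end{theoI}

\begin{remI}
(a) The assumption $f(0)=0$ of \cite{bahloul} is not needed.

(b) The existence of $b_\PP$ is due to Bj\"ork. It also follows from our proof
of (i).

(c) The series $(f)_\QQ$ may be zero. The formulas of Section~\ref{sec:first}
still give the equations a meaning, and they assign to the zero series the
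polynomial $s$, as does the algorithm of \cite{bahloul}. The proof covers this
case.
\end{remI}

Equation \eqref{eq:main} is tied to the formal polynomial by the following
criterion; compare \cite[Theorem~1]{sequel}.

\begin{propI}\label{p}
Let $\QQ\in\spec\OO_Y$ and $c\in\C[s]$. Then $b_\QQ$ divides $c$ if and only
if \eqref{eq:main} holds for some $h\in\OO_Z$.
\end{propI}

As in \cite{bahloul}, the theorem yields a stratification.

\begin{corI}\label{c}
The local Bernstein polynomial of $f_y$ at $0$ takes finitely many values as
$y$ runs through $Y$, each on a constructible subset.
\end{corI}

Section~\ref{sec:first} proves the proposition and derives the corollary from
the theorem. Section~\ref{sec:finite} prepares for (iii), and
Section~\ref{sec:point} for (i). These two assertions are proved in
Section~\ref{sec:proof}, and (ii) in Section~\ref{sec:ii}.

\section{First proofs}\label{sec:first}

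Let $R$ be a commutative $\Q$-algebra with commuting derivations
$\partial_1,\dots,\partial_n$, and let $g\in R$. In all our examples
$\partial_i$ is induced by $\partial/\partial x_i$. On the free module
$E_R=\bigoplus_{l\ge0}R\,\xi_l$ define operators by
\begin{align*}
\partial_i(a\xi_l)&=\partial_i(a)\,\xi_l+a\,\partial_i(g)\,\xi_{l+1},\\
s(a\xi_l)&=la\,\xi_l+ag\,\xi_{l+1},\\
\ddt(a\xi_l)&=-a\,\xi_{l+1}.
\end{align*}
The operators $s$ and $\ddt$ are $R$-linear and satisfy $\ddt s=(s-1)\ddt$.
The $\partial_i$ obey the Leibniz rule and commute with each other, with $s$
and with $\ddt$. Writing
$\ddx^\beta=\partial_1^{\beta_1}\cdots\partial_n^{\beta_n}$, put
\[
L_R=\sum_{\beta\in\N^n,\;k\in\N}R\cdot\ddx^\beta s^k(g\xi_0),
\qquad T_R=E_R/L_R .
\]
For $c\in R[s]$, let $u_c$ be the class of $c(s)\xi_0$ in $T_R$.

Suppose that $R$ is a domain and $g\neq0$. The elements
$s(s-1)\cdots(s-l+1)g^{s-l}$ of $R[1/g,s]g^s$ have distinct degrees in $s$, so
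they are independent over $R$, and they obey the above formulas. Identifying
them with the $\xi_l$ gives
\begin{equation}\label{eq:ident}
E_R=R\langle\ddx\rangle\sdt\cdot g^s,\qquad
L_R=R\langle\ddx\rangle[s]\cdot g^{s+1}.
\end{equation}
Thus \emph{$c$ satisfies a Bernstein equation over $R$ exactly when $u_c=0$ in
$T_R$}. For $g=0$ we take \eqref{eq:ident}, with $g^s=\xi_0$, as a definition.

Let $R\to R'$ be a homomorphism commuting with the derivations, and equip $R'$
with the image of $g$. Then $E_{R'}=R'\otimes_RE_R$, and the displayed
generators of $L_R$ map to those of $L_{R'}$. Hence
\begin{equation}\label{eq:base}
T_{R'}=R'\otimes_RT_R ,
\end{equation}
compatibly with the elements $u_c$. If $R'$ is faithfully flat over $R$, the
map $T_R\to T_{R'}$ is therefore injective. For $\C\{x\}\to\C[[x]]$ this
recovers the equality of the analytic and formal Bernstein polynomials of a
germ. So if $\PP$ is a point $y\in Y$, then $b_\PP$ is the local Bernstein
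polynomial of $f_y$ at $0$.

From now on $A=\OO_Z$ and $I=(x_1,\dots,x_n)A$. In an $A$-algebra, $g$ is
always the image of $f$. For $\PP\in\spec\OO_Y$ put
\[
S_\PP=\{h\in A: h(0,y)\notin\PP\},
\]
the complement of the prime ideal $\PP A+I$. By \eqref{eq:ident}, equation
\eqref{eq:main} says that
\begin{equation}\label{eq:short}
h\,u_c\in\QQ\,T_A,\qquad h\in S_\QQ .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p}]
The ring $R=S_\QQ^{-1}(A/\QQ A)$ is Noetherian and local, with maximal ideal
$IR$. The derivations pass to $R$ because they kill $\OO_Y$. By
\eqref{eq:base}, condition \eqref{eq:short} holds for some $h$ if and only if
$u_c=0$ in $T_R$.

Taylor expansion gives $A/I^r=\OO_Y[x]/(x)^r$, and hence
$R/I^rR=\FF(\QQ)[x]/(x)^r$, for every $r$. So the completion of $R$ is
$\FF(\QQ)[[x]]$, and the image of $f$ in it is $(f)_\QQ$. By faithful
flatness, $u_c=0$ in $T_R$ if and only if $u_c=0$ in $T_{\FF(\QQ)[[x]]}$. This
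means that $b_\QQ$ divides $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}, assuming Theorem \ref{t}]
By (iii), the map $\PP\mapsto b_\PP$ is constant on a nonempty open part of
every irreducible closed subset of $\spec\OO_Y$. Noetherian induction gives a
finite partition of $\spec\OO_Y$ into locally closed sets on which it is
constant. Restrict this partition to $Y$.
\end{proof}

\section{Parametric finiteness}\label{sec:finite}

Fix $\QQ$, and put $C=\OO_Y/\QQ$ and $B=A/\QQ A$. Then $C$ is a Noetherian
domain, $B$ is a Noetherian $C$-algebra, and $B/IB=C$. We give $\N^d$ the
lexicographic order $<$, which is a well-order compatible with addition. The
following form of Dickson's lemma will be used twice.

\begin{lem}\label{l:dickson}
Let $(J_\gamma)_{\gamma\in\N^d}$ be ideals of a Noetherian ring such that
$J_\gamma\subset J_{\gamma+\varepsilon}$ for every $\gamma$ and every standard
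basis vector $\varepsilon$. Then only finitely many of them are distinct.
\end{lem}

\begin{proof}
Every infinite sequence in $\N^d$ has a subsequence that is nondecreasing in
each coordinate. Infinitely many distinct $J_\gamma$ would therefore contain
an infinite strictly increasing chain.
\end{proof}

\subsection{Finitely many annihilators}

For $\gamma=(l,\beta,k)\in\N\times\N^n\times\N$, with $l$ compared first and
$k$ last, put
\[
e_\gamma=\ddt^{\,l}\,\ddx^\beta\,s^k\,\xi_0\in E_B .
\]
These elements generate the $B$-module $E_B$, since $e_{(l,0,0)}=\pm\xi_l$.
Given $c\in\C[s]$, define
\[
M_\gamma=L_B+B\,c(s)\xi_0+\sum_{\delta<\gamma}B\,e_\delta,
\qquad
J_\gamma=\{a\in B: a\,e_\gamma\in M_\gamma\}.
\]

\begin{lem}\label{l:finite}
Only finitely many of the ideals $J_\gamma$ are distinct.
\end{lem}

\begin{proof}
If $c\ne0$, the summand $B\,c(s)\xi_0$ is redundant for $\gamma>(0,0,\deg c)$,
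that is, for all but finitely many $\gamma$. We may therefore assume $c=0$.

Let $\theta$ be one of $\ddt,\partial_1,\dots,\partial_n,s$, and let
$\varepsilon$ be the corresponding basis vector of $\N^{n+2}$. For $a\in B$
and $\delta=(l,\beta,k)$ we have
\begin{equation}\label{eq:theta}
\theta(a\,e_\delta)=a\,e_{\delta+\varepsilon}+a'e_\delta ,
\end{equation}
where $a'$ is $0$, $\partial_i(a)$ or $la$ according as $\theta$ is $\ddt$,
$\partial_i$ or $s$.

The module $L_B$ is stable under $\partial_i$ and $s$. Since
$\ddt(f\xi_0)=-s\xi_0$, we also have
\[
\ddt\,\ddx^\beta s^k(f\xi_0)=-\ddx^\beta(s-1)^ks\,\xi_0 .
\]
So $\ddt L_B$ lies in the span of the $e_{(0,\beta,j)}$, whose indices precede
every index with $l\ge1$. Together with \eqref{eq:theta}, this gives
$\theta M_\gamma\subset M_{\gamma+\varepsilon}$ in all cases.

If $a\in J_\gamma$, then \eqref{eq:theta} now yields
$a\,e_{\gamma+\varepsilon}\in\theta M_\gamma+Be_\gamma\subset
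M_{\gamma+\varepsilon}$. Thus $J_\gamma\subset J_{\gamma+\varepsilon}$, and
Lemma~\ref{l:dickson} applies.
\end{proof}

\subsection{Generic flatness along $x=0$}

The next lemma is purely commutative. It combines Grothendieck's generic
freeness, whose usual proof by monomials we include, with the argument of
\cite[Theorem~22.1]{matsumura}.

\begin{lem}\label{l:flat}
For each ideal $J\subset B$ there is a nonzero $h_J\in C$ with the following
property. If $\pp$ is a prime of $C$ not containing $h_J$, and $R$ is the
localization of $B$ at the prime $\pp B+IB$, then
\[
JR\cap\pp R=\pp JR .
\]
\end{lem}

\begin{proof}
The graded ring $G=\bigoplus_{r\ge0}(J+I^rB)/(J+I^{r+1}B)$ is a quotient of
the polynomial ring $C[x]$. Lemma~\ref{l:dickson} applies to the ideals
\[
K_\alpha=\Bigl\{a\in C:\ a\,x^\alpha\in
\sum_{\alpha'<\alpha}C\,x^{\alpha'}\ \text{ in }G\Bigr\},
\qquad\alpha\in\N^n .
\]
So some nonzero $h_J\in C$ lies in all the nonzero $K_\alpha$. The monomials
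$x^\alpha$ with $K_\alpha=0$ form a basis of $G[1/h_J]$ over $C[1/h_J]$. They
span by induction on $\alpha$, and they are independent because the top
coefficient of a relation in $G$ belongs to the corresponding $K_\alpha$.

Let $h_J\notin\pp$. The graded pieces of $G\otimes_CC_\pp$ are direct summands
of a free $C_\pp$-module, so they are flat over $C$. Their iterated extension
$\bigl(B/(J+I^rB)\bigr)\otimes_CC_\pp$ is then flat too. In this ring, every
element of $B\sm(\pp B+IB)$ becomes a unit plus a nilpotent. The ring is
therefore $R/H_r$, where $H_r=JR+I^rR$. Flatness of $R/H_r$ over $C$ gives
$H_r\cap\pp R=\pp H_r$. By Krull's theorem,
\[
JR\cap\pp R\ \subset\ \bigcap_r(\pp JR+I^rR)\ =\ \pp JR .
\]
The opposite inclusion is clear.
\end{proof}

\section{Construction of a generic parameter}\label{sec:point}

We use four standard facts about an open polydisc $U$; see \cite{gr,stein}.
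\begin{itemize}
\item The irreducible components of an analytic subset of $U$ form a locally
finite family.
\item A holomorphic function on an irreducible analytic set either vanishes
identically or has a nowhere dense zero set.
\item A germ vanishing on the common zeros of germs $q_1,\dots,q_r$ has a
power in the ideal that they generate (R\"uckert's Nullstellensatz).
\item A function in $\OO(U)$ that is locally a linear combination of
$q_1,\dots,q_r\in\OO(U)$ is globally one (Cartan's Theorem~B).
\end{itemize}

\begin{lem}\label{l:point}
Let $U\supset Y$ be an open polydisc and $\Lambda\subset\OO(U)$ a countable
set. There is $y_0\in U$ such that, for $\varphi\in\Lambda$, we have
$\varphi(y_0)=0$ if and only if $\varphi\in\QQ$.
\end{lem}

\begin{proof}
After shrinking $U$, we may assume that $\QQ$ has generators
$q_1,\dots,q_r\in\OO(U)$. Let $W\subset U$ be their common zero set. Only
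finitely many components $W_1,\dots,W_p$ of $W$ meet $Y$, and near $Y$ the set
$W$ is their union.

If $\varphi\in\QQ\cap\OO(U)$, then $\varphi$ vanishes on $W$ near $Y$, hence
on every $W_i$. Conversely, let $\varphi\in\OO(U)$ vanish on every $W_i$. By
the Nullstellensatz and the compactness of $Y$, some power $\varphi^N$ is
locally a combination of the $q_j$ on an open polydisc containing $Y$.
Theorem~B gives $\varphi^N\in\QQ$, so $\varphi\in\QQ$.

The prime ideal $\QQ\cap\OO(U)$ is thus the intersection of the ideals of the
$W_i$. It must equal one of them, say that of $W_1$. Each of the countably
many $\varphi\in\Lambda\sm\QQ$ has a closed, nowhere dense zero set in $W_1$.
Baire's theorem provides $y_0\in W_1$ outside all these sets.
\end{proof}

One has to allow $y_0\notin Y$. For example, on the closed unit bidisc the
prime ideal $(y_1+y_2-2)$ has the single zero $(1,1)$, but it does not contain
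$y_1-1$.

\section{Proof of (i) and (iii) of Theorem \ref{t}}\label{sec:proof}

\subsection{Rationality of the roots}

Write $f=\sum_\alpha f_\alpha(y)x^\alpha$. All the $f_\alpha$ are holomorphic
on one open polydisc $U\supset Y$. Apply Lemma~\ref{l:point} to the countable
ring $\Lambda=\Q[f_\alpha:\alpha\in\N^n]$. The field
$\kk=\Frac\bigl(\Lambda/(\Lambda\cap\QQ)\bigr)$ is a subfield of $\FF(\QQ)$,
and evaluation at $y_0$ embeds it in $\C$. The series $g\in\kk[[x]]$ defined
by the $f_\alpha$ becomes $(f)_\QQ$ under the first embedding, and the
convergent series $f_{y_0}$ under the second.

Let $c$ be the Bernstein polynomial of $f_{y_0}$ at $0$. By Kashiwara's
theorem it is a product of linear factors in $\Q[s]$ (and $c=s$ if
$f_{y_0}=0$). In particular it is unchanged by both embeddings. We have
$u_c=0$ in
\[
T_{\C[[x]]}=\C[[x]]\otimes_{\kk[[x]]}T_{\kk[[x]]}.
\]
A $\kk$-linear retraction $\C\to\kk$, applied to each coefficient, is a
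$\kk[[x]]$-linear retraction $\C[[x]]\to\kk[[x]]$. Hence $u_c=0$ already in
$T_{\kk[[x]]}$, and so also in $T_{\FF(\QQ)[[x]]}$. Therefore $b$ divides $c$,
which proves (i).

\subsection{Lifting an equation from a fibre}

\begin{prop}\label{p:lift}
For each $c\in\C[s]$ there is $h_c\in\OO_Y\sm\QQ$ with the following property:
if $b_\PP$ divides $c$ for some $\PP\in V(\QQ)\sm V(h_c)$, then $b_\QQ$
divides $c$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:finite}, the ideals $J_\gamma$ attached to $c$ form a finite
set. Let $h_c\in\OO_Y$ represent the product of the elements $h_J$ of
Lemma~\ref{l:flat}, as $J$ runs through this set.

Take $\PP$ as in the statement, and put $\pp=\PP/\QQ$ and $R=S_\PP^{-1}B$.
This is the local ring of Lemma~\ref{l:flat}. In $T_R$, write $u=u_c$, keep
the notation $e_\gamma$ for the image of $e_\gamma$, and set
\[
N_\gamma=Ru+\sum_{\delta<\gamma}R\,e_\delta=S_\PP^{-1}(M_\gamma/L_B).
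\]
Since localization is exact,
\begin{equation}\label{eq:colon}
\{a\in R: a\,e_\gamma\in N_\gamma\}=J_\gamma R .
\end{equation}

Proposition~\ref{p} for the prime $\PP$, in the form \eqref{eq:short}, gives
$u\in\pp T_R$. The $N_\gamma$ increase and exhaust $T_R$, so there is a least
$\gamma$ with $u\in\pp N_\gamma$.

Suppose that $\gamma\neq0$. An expression of $u$ as an element of
$\pp N_\gamma$ involves finitely many $e_\delta$, and at least one by
minimality. Singling out the last of them, we get
\[
u=v+a\,e_\delta,\qquad \delta<\gamma,\quad v\in\pp N_\delta,\quad a\in\pp R .
\]
Both $u$ and $v$ lie in $N_\delta$. By \eqref{eq:colon} and
Lemma~\ref{l:flat},
\[
a\in J_\delta R\cap\pp R=\pp J_\delta R .
\]
Hence $a\,e_\delta\in\pp N_\delta$. Then $u\in\pp N_\delta$, contrary to the
choice of $\gamma$.

So $\gamma=0$, that is, $u=au$ with $a\in\pp R$. As $1-a$ is a unit of $R$, we
get $u=0$. By \eqref{eq:base} this means that $h\,u_c\in\QQ T_A$ for some
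$h\in S_\PP\subset S_\QQ$. By Proposition~\ref{p}, $b_\QQ$ divides $c$.
\end{proof}

\subsection{Generic constancy}

By (i) we have $b\in\C[s]$, so Proposition~\ref{p} gives $h\in S_\QQ$ with
$h\,u_b\in\QQ T_A$. Put
\[
h'=h(0,y)\prod_{c}h_c\ \in\ \OO_Y\sm\QQ ,
\]
where $c$ runs through the finitely many monic divisors of $b$ in $\C[s]$.

Let $\PP\in V(\QQ)\sm V(h')$. Then $h\in S_\PP$ and $h\,u_b\in\PP T_A$, so
$b_\PP$ divides $b$ by Proposition~\ref{p}. Since $b$ splits over $\Q$, the
polynomial $b_\PP$ is one of the divisors $c$ above. Proposition~\ref{p:lift}
for this $c$ shows that $b$ divides $b_\PP$. Hence $b_\PP=b$. When $\PP$ is a
point $y$ of $Y$, we saw in Section~\ref{sec:first} that $b_\PP$ is the local
Bernstein polynomial of $f_y$ at $0$. This proves (iii).

\section{Assertion (ii) of Theorem \ref{t}}\label{sec:ii}

By (i), $b$ lies in $\C[s]$. By Proposition~\ref{p}, the polynomials
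$c\in\C[s]$ that satisfy \eqref{eq:main} for some $h$ are exactly the
multiples of $b$. So $b$ is the unique monic one of least degree, and the
theorem is proved. \qed

\begin{thebibliography}{BGM92}

\bibitem[Bah04]{bahloul}
R.~Bahloul,
\emph{Polyn\^ome de Bernstein-Sato g\'en\'erique local},
arXiv preprint, October 2004; J. Math. Soc. Japan 58 (2006).

\bibitem[Bah06]{sequel}
R.~Bahloul,
\emph{Some results on Bernstein-Sato polynomials for parametric analytic
functions}, arXiv:math/0603381.

\bibitem[Ber72]{bernstein}
I.~N.~Bernstein,
\emph{Analytic continuation of generalized functions with respect to a
parameter}, Funkcional. Anal. i Prilo\v zen. 6 (1972), no.~4, 26--40.

\bibitem[Bj\"o79]{bjork}
J.~E.~Bj\"ork,
\emph{Rings of differential operators}, North-Holland, 1979.

\bibitem[BGM92]{bgm}
J.~Brian\c{c}on, F.~Geandier, Ph.~Maisonobe,
\emph{D\'eformation d'une singularit\'e isol\'ee d'hypersurface et polyn\^omes
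de Bernstein}, Bull. Soc. Math. France 120 (1992), 15--49.

\bibitem[CS23]{cs}
Y.~Cid-Ruiz, I.~Smirnov,
\emph{Effective generic freeness and applications to local cohomology},
arXiv:2302.08196.

\bibitem[Fri67]{frisch}
J.~Frisch,
\emph{Points de platitude d'un morphisme d'espaces analytiques complexes},
Invent. Math. 4 (1967), 118--138.

\bibitem[GR79]{stein}
H.~Grauert, R.~Remmert,
\emph{Theory of Stein spaces}, Springer, 1979.

\bibitem[GR84]{gr}
H.~Grauert, R.~Remmert,
\emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[HC26]{ch}
M.~Hochster, Y.~Chen,
\emph{Filtration theorems, Hilbert functions, and generic freeness},
arXiv:2610.41200.

\bibitem[HR74]{hr}
M.~Hochster, J.~L.~Roberts,
\emph{Rings of invariants of reductive groups acting on regular rings are
Cohen-Macaulay}, Adv. Math. 13 (1974), 115--175.

\bibitem[HS15]{hs}
C.~Huneke, I.~Smirnov,
\emph{Prime filtrations of the powers of an ideal},
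Bull. Lond. Math. Soc. 47 (2015), 585--592.

\bibitem[Kas76]{kashiwara}
M.~Kashiwara,
\emph{$B$-functions and holonomic systems. Rationality of roots of
$B$-functions}, Invent. Math. 38 (1976/77), 33--53.

\bibitem[LT15]{lt}
N.~Lauritzen, J.~F.~Thomsen,
\emph{Two properties of endomorphisms of Weyl algebras}, arXiv:1508.02499.

\bibitem[Ley01]{leykin}
A.~Leykin,
\emph{Constructibility of the set of polynomials with a fixed Bernstein-Sato
polynomial: an algorithmic approach},
J. Symbolic Comput. 32 (2001), 663--675.

\bibitem[Mal75]{malgrange}
B.~Malgrange,
\emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee},
Lecture Notes in Math. 459, Springer, 1975, 98--119.

\bibitem[Mat86]{matsumura}
H.~Matsumura,
\emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Oak97]{oaku}
T.~Oaku,
\emph{An algorithm of computing $b$-functions},
Duke Math. J. 87 (1997), 115--132.

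\end{thebibliography}
\end{document}
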